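\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\CF}{C_{\mathcal F}}
\newcommand{\LF}{L_{\mathcal F}}
\newcommand{\SPO}{\mathrm{SPO}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Extremal Conversion Deficiency and the Irreversibility of Qubit Magic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The robustness of magic (RoM) is a standard measure of the resource that stabilizer operations lack. Kanno and Shimada recently found single-qubit states of equal RoM that stabilizer-preserving operations (SPO) convert in only one direction. Their reverse conversion deficiency is below $0.09$ and certifies that one additional magic state is needed. We determine how large such obstructions can be. For every even $n\ge4$ we construct two pure $n$-qubit states with the same RoM $R\approx2^{n/2}/3$. One conversion is free. The other has deficiency above $R-1$, where $R$ is the largest value allowed, and needs about $2.19n$ additional $T$ states. Both quantities are computed exactly, and the scale $2^{n/2}$ is optimal. We then prove that qubit magic is asymptotically irreversible under the full class of SPO, a conclusion that previously rested on a conjecture. Measured against W states, the cost $M_c$ and yield $M_d$ of every $n$-qubit state obey $M_d\le M_c\le(n+M_d)/2$, and the largest gap between them lies between $n/2-2$ and $n/2$. In particular, the normalized state $\ket{0^n}+\ket{+^n}$ costs more than $n-2$ $T$ states per copy and returns fewer than $4.38$.
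\end{abstract}

\maketitle

\section{Introduction}

Stabilizer circuits become universal when they are supplied with magic states~\cite{BK}, and the resource theory of magic asks which of these states can be turned into which~\cite{Veitch}. The robustness of magic (RoM) gives a necessary condition, since no free operation increases it~\cite{HC}. The largest possible class of free operations consists of all channels that map stabilizer mixtures to stabilizer mixtures~\cite{Ahmadi}. An obstruction for these stabilizer-preserving operations (SPO) therefore holds for every other choice of free channels.

Kanno and Shimada~\cite{KS} measure the failure of a conversion by a directed deficiency $\CF(\rho\to\sigma)$, and prove
\begin{equation}
[R(\sigma)-R(\rho)]_+\le\CF(\rho\to\sigma)\le R(\sigma).
\label{eq:sandwich}
\end{equation}
Their main example is a family of equal-RoM qubit pairs that are convertible in one direction only. The reverse deficiency is below $0.09$, and it raises the RoM bound on the number of additional magic states from $k\ge0$ to $k\ge1$. This leaves two questions. Can RoM miss an obstruction that grows with the system size? Does an obstruction remain when many copies are processed together and a vanishing error is allowed?

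The second question is tied to asymptotic irreversibility, which is known for smaller classes of operations. Under stabilizer protocols, exact conversion between $T$ and CCZ states is irreversible~\cite{Beverland}, and bound magic exists for qubits~\cite{KEK}. Random qutrit states are irreversible under completely stabilizer-preserving channels~\cite{LiXie}. The closest recent result is due to Liu, Haug, Cai, Aolita and Roth~\cite{LiuHaug}. They show that, under adaptive stabilizer protocols, gates such as controlled-$H^{\otimes n}$ cost $\Theta(n)$ $T$ gates per copy and return $O(1)$. The cost bounds in Refs.~\cite{LiXie,LiuHaug} rest on the stabilizer nullity. They do not extend to SPO, which can raise the nullity from $1$ to any $n$ (Sec.~\ref{sec:cat}).

Arguments that cover all resource-non-generating channels were developed by Lami and Regula for entanglement~\cite{LR}. The same authors obtained irreversibility for qutrit magic, but their conclusion for qubits depends on a conjecture~\cite{RL}. We know of no unconditional proof for qubits under SPO.

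We answer both questions with two families of states whose RoM we compute exactly. The first consists of uniform superpositions over Sidon sets, and includes the W states. Such a state can be converted into every state of no larger RoM. The second consists of superpositions of $\ket{0^n}$ and $\ket{+^n}$. Their RoM reaches order $2^{n/2}$, although their generalized robustness stays below $2$.

\paragraph{Main contributions.}
\begin{enumerate}
\item We construct equal-RoM pairs with a free forward conversion and a reverse deficiency that is exponentially large and within $1$ of the upper bound in Eq.~\eqref{eq:sandwich}. The reverse conversion needs $\Theta(n)$ additional $T$ states, and we find the exact number (Theorem~\ref{thm:main}).
\item We show that the RoM of these pairs has the largest order at which such a deficiency is possible (Theorem~\ref{thm:opt}).
\item We determine the largest gap between asymptotic cost and yield on $n$ qubits under SPO up to an additive constant. It is $n/2-O(1)$ (Theorem~\ref{thm:gap}).
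\item We give an explicit state whose round trip with $T$ states is lossy for all $n\ge5$, with optimal efficiency $\Theta(1/n)$ (Corollary~\ref{cor:T}). This proves irreversibility under SPO without the conjecture of Ref.~\cite{RL}.
\end{enumerate}

\section{Robustness of Magic and Stabilizer-Preserving Conversion}

All systems consist of qubits, logarithms are to base $2$, and $\psi$ denotes the projector onto $\ket\psi$. Let $\cF$ be the convex hull of the pure stabilizer states of the system at hand. An SPO is a channel $\Lambda$ with $\Lambda(\cF)\subseteq\cF$. Its input and output may have different sizes.

We use the conventions of Ref.~\cite{KS}. For Hermitian $W$ and $X$, let
\begin{equation}
\LF(W)=\max_{\omega\in\cF}|\Tr W\omega|,\qquad
\|X\|_{\cF}=\max_{\LF(W)\le1}\Tr WX .
\end{equation}
By linear-programming duality, $\|X\|_\cF$ is the least $\sum_j|x_j|$ such that $X=\sum_jx_j\omega_j$ with $\omega_j\in\cF$. The RoM $R(\rho)$ is the least $t\ge0$ such that $\rho=(1+t)\omega^+-t\omega^-$ with $\omega^\pm\in\cF$. Thus $D(\rho):=\|\rho\|_\cF=1+2R(\rho)$. The directed conversion deficiency is
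\begin{equation}
\CF(\rho\to\sigma)=\frac12\min_{\Lambda\in\SPO}\|\sigma-\Lambda(\rho)\|_\cF .
\end{equation}
With $\ket T=(\ket0+e^{i\pi/4}\ket1)/\sqrt2$, the assisted cost $k_T^{\min}(\rho\to\sigma)$ is the least $k$ for which an SPO maps $\rho\otimes T^{\otimes k}$ to $\sigma$. Recall that $D(T)=\sqrt2$~\cite{HC}. The asymptotic conversion rate is
\begin{equation}
r(\rho\to\sigma)=\sup\Big\{s\ge0:\ \lim_{N\to\infty}\min_{\Lambda\in\SPO}\big\|\Lambda(\rho^{\otimes N})-\sigma^{\otimes\lfloor sN\rfloor}\big\|_1=0\Big\}.
\end{equation}

We also need the stabilizer fidelity of a pure state~\cite{Bravyi}, the generalized robustness~\cite{Seddon}, and its truncation at a level $K\ge1$~\cite{RBTL}:
\begin{align}
F(\psi)&=\max_{\omega\in\cF}\Tr\psi\omega,\\
G(\rho)&=\min\{\lambda:\ \rho\le\lambda\omega\text{ for some }\omega\in\cF\},\\
G_K(\rho)&=\max\{\Tr Y\rho:\ 0\le Y\le KI,\ \LF(Y)\le1\}.
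\label{eq:GK}
\end{align}
Both $D$ and $G$ are submultiplicative and do not increase under SPO. The function $G_K$ is convex and satisfies $G_K\le\min\{G,K\}$. Applying an SPO to $\rho\le G(\rho)\omega$ gives, for pure $\psi$,
\begin{equation}
\Tr\psi\Lambda(\rho)\le G(\rho)F(\psi).
\label{eq:overlap}
\end{equation}

A stabilizer projector is the average of the signed Pauli operators in its stabilizer group. Since Pauli operators factorize,
\begin{equation}
\LF(W^{\otimes N})\le\Big(\max_{P\text{ Pauli}}|\Tr WP|\Big)^N .
\label{eq:pauli}
\end{equation}
This is the dual form of the stabilizer-norm bound~\cite{HC}.

Finally, we use three standard facts~\cite{DM,AG}.
\begin{enumerate}
\item[(S1)] A pure stabilizer state is supported on an affine subspace $U\subseteq\mathbb F_2^n$. Up to a global phase, its amplitudes there lie in $|U|^{-1/2}\{\pm1,\pm i\}$.
\item[(S2)] Every state $(\ket x+i^j\ket y)/\sqrt2$ with $x\ne y$ is a stabilizer state. So is every state with amplitudes $\pm1/2$ on an affine plane.
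\item[(S3)] The squared overlap of two pure stabilizer states is $0$ or a power of $1/2$. Contracting some qubits of a pure stabilizer state with another pure stabilizer state leaves a multiple of a stabilizer state.
\end{enumerate}

\section{Two Exactly Solvable Families of Magic States}

\subsection{Sidon States}

A set $S\subseteq\mathbb F_2^n$ is a \emph{Sidon set} if its two-element subsets have distinct sums. For $|S|=q$, the associated \emph{Sidon state} is
\begin{equation}
\ket{\Omega_S}=\frac1{\sqrt q}\sum_{x\in S}\ket x .
\end{equation}
The unit vectors of $\mathbb F_2^q$ give the $q$-qubit W state, which we denote by $\Omega_q$. A much denser example is the classical set
\begin{equation}
S_m=\{(x,x^3):x\in\mathbb F_{2^m}\}\subseteq\mathbb F_2^{2m}.
\end{equation}
It is Sidon because, for $x\ne y$, the elements $x+y$ and $x^3+y^3=(x+y)^3+xy(x+y)$ determine $xy$ and hence $\{x,y\}$. Subsets of Sidon sets are again Sidon.

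\begin{proposition}\label{prop:sidon}
For every Sidon set $S$ of size $q\ge3$ and every $N\ge1$,
\begin{equation}
1+R(\Omega_S)=\frac1{F(\Omega_S)}=\frac{4q}9,\qquad
F(\Omega_S^{\otimes N})\le\Big(\frac3q\Big)^N .
\end{equation}
\end{proposition}

Appendix~\ref{app:sidon} contains the proof. For $q=4$ the state is Clifford equivalent to a CCZ state with stabilizer ancillas, and we recover the known value $D=23/9$~\cite{HC}. Related witness bounds for codeword-stabilized codes appear in Ref.~\cite{HK}.

States with $1+R=1/F$ are known to be ideal reference states in one-shot resource theories~\cite{LBT,RBTL,TRW}, and the three-qubit Hoggar state is an example for magic. Proposition~\ref{prop:sidon} supplies such states at every scale. The next statement adapts the measure-and-prepare argument of those works to the deficiency.

\begin{proposition}\label{prop:conv}
Let $\rho$ and $\sigma$ be states, and put $K=1+R(\sigma)$.
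\begin{enumerate}
\item[(i)] $\CF(\rho\to\sigma)\le K-G_K(\rho)$. A pure state $\psi$ can be converted into $\sigma$ whenever $F(\psi)\le1/K$.
\item[(ii)] If $\sigma$ is a Sidon state of size at least $3$, then
\begin{equation}
\CF(\rho\to\sigma)=K-G_K(\rho),\qquad
\max_{\Lambda\in\SPO}\Tr\sigma\Lambda(\rho)=\frac{G_K(\rho)}K .
\label{eq:exactC}
\end{equation}
In this case the condition $F(\psi)\le1/K$ is also necessary.
\end{enumerate}
\end{proposition}

We prove this in Appendix~\ref{app:conv}. Together with monotonicity of RoM, the two propositions show that $\Omega_S$ can be converted into $\sigma$ exactly when $R(\sigma)\le R(\Omega_S)$.

\subsection{Cat States}\label{sec:cat}

Let $\delta=\langle0^n|{+^n}\rangle=2^{-n/2}$, and define
\begin{equation}
\ket{\chi_{a,b}}=a\ket{0^n}+b\ket{+^n},\qquad a\ge b\ge0,\qquad a^2+b^2+2ab\delta=1 .
\end{equation}
We write $\chi_n$ for the balanced state with $a=b$, which has been studied in connection with long-range magic~\cite{ZLi}. We also set
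\begin{equation}
\xi_n=\frac2{1+2^{-n/2}},\qquad \gamma_n=\frac{2^{n/2}+1}2,\qquad \xi=\xi_1=4-2\sqrt2 .
\end{equation}

\begin{proposition}\label{prop:cat}
The cat states have the following properties.
\begin{enumerate}
\item[(i)] $F(\chi_{a,b}\otimes\phi)=(a+b\delta)^2F(\phi)$ for every pure state $\phi$.
\item[(ii)] $G(\chi_{a,b})=G_K(\chi_{a,b})=(a+b)^2$ for every $K\ge\xi_n$.
\item[(iii)] For $n\ge2$,
\begin{equation}
R(\chi_{a,b})=\frac{2(1-\delta^2)}{3\delta}\,ab .
\end{equation}
\item[(iv)] Every state $\eta$ with $\|\eta-\chi_n^{\otimes N}\|_1\le\epsilon$ satisfies $D(\eta)\ge(1-\epsilon)\gamma_n^N$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:cat} contains the proof. Part (i) is a multiplicativity statement of the kind established in Ref.~\cite{Bravyi}, and we prove it directly. Part (iv) applies the tempered-witness method of Lami and Regula~\cite{LR,RL}, and we claim no novelty for its case $n=1$.

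For the balanced state, the proposition gives
\begin{equation}
F(\chi_n^{\otimes N})=\xi_n^{-N},\qquad G(\chi_n)=\xi_n<2,\qquad R(\chi_n)=\frac{2^{n/2}-1}3\quad(n\ge2).
\label{eq:balanced}
\end{equation}
The first two identities hold for all $n\ge1$. Since $\chi_1$ is Clifford equivalent to $T$, they include the familiar values $F(T^{\otimes k})=\xi^{-k}$ and $G(T)=\xi$.

These formulas also show why nullity arguments fail for SPO. For any $n\ge2$ and small enough $b>0$, we have $1+R(\chi_{a,b})\le\xi$. By Proposition~\ref{prop:conv}(i), a single $T$ state then yields $\chi_{a,b}$ exactly. However, a Pauli operator $P$ satisfies
\[
|\Tr P\chi_{a,b}|\le a^2|\bra{0^n}P\ket{0^n}|+b^2|\bra{+^n}P\ket{+^n}|+2ab\delta,
\]
which is below $1$ unless $P=I$. Hence $\chi_{a,b}$ has no nontrivial Pauli stabilizer, and its nullity is $n$.

\section{An Extremal Separation at Equal RoM}

\subsection{Exponential Deficiency and Linear Assisted Cost}

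Let $n=2m\ge4$, and put
\begin{equation}
q=3\cdot2^{m-2}+1,\qquad K=\frac{4q}9,\qquad R_n=K-1=\frac{3\cdot2^m-5}9 .
\end{equation}
Let $\rho_A$ be the Sidon state of any $q$-element subset of $S_m$. Let $\rho_B=\chi_{a,b}$ be the $n$-qubit cat state determined by
\begin{equation}
a+b=\sqrt{1+\frac{3R_n}{2^m+1}},\qquad a-b=\sqrt{1-\frac{3R_n}{2^m-1}} .
\label{eq:ab}
\end{equation}

\begin{theorem}\label{thm:main}
The pure $n$-qubit states $\rho_A$ and $\rho_B$ satisfy $R(\rho_A)=R(\rho_B)=R_n$ and $\CF(\rho_A\to\rho_B)=0$. The reverse conversion has the following properties.
\begin{enumerate}
\item[(i)] Its deficiency is
\begin{equation}
\CF(\rho_B\to\rho_A)=\frac{2^{n/2}-2}{2^{n/2}+1}\,R_n>R_n-1 .
\end{equation}
\item[(ii)] Its assisted cost is
\begin{equation}
k_T^{\min}(\rho_B\to\rho_A)=\left\lceil\frac{\log[K(a+b\delta)^2]}{\log\xi}\right\rceil=\frac n{2\log\xi}+O(1),
\end{equation}
where $1/(2\log\xi)\approx2.19$.
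\item[(iii)] Every SPO satisfies $\Tr\rho_A\Lambda(\rho_B\otimes T^{\otimes k})\le2\xi^k/K$. Hence any fixed positive fidelity still requires $k\ge n/(2\log\xi)-O(1)$.
\item[(iv)] For $n\ge6$, its asymptotic rate satisfies $r(\rho_B\to\rho_A)<2/(n-4)$.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:main}. For this pair the RoM test gives only $k\ge0$. Part (i) says that the best processing of $\rho_B$ improves by less than $1$ on discarding it and preparing a stabilizer mixture. Parts (iii) and (iv) show that neither approximation nor collective processing removes the obstruction.

\subsection{Optimality of the Scale}

The construction uses a state of large RoM and bounded generalized robustness. The next theorem limits how far this can go.

\begin{theorem}\label{thm:opt}
Every $n$-qubit state $\rho$ satisfies
\begin{equation}
D(\rho)^2\le2^{n+1}G(\rho).
\label{eq:DG}
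\end{equation}
If $\sigma$ is a state on any number of qubits with $R(\sigma)=R(\rho)=R$, then
\begin{equation}
\CF(\rho\to\sigma)\le R+1-\frac{R^2}{2^{n+1}} .
\label{eq:Copt}
\end{equation}
\end{theorem}

Appendix~\ref{app:opt} contains the proof. By Eq.~\eqref{eq:Copt}, an equal-RoM pair with deficiency at least $R-1$ must have $R\le2^{n/2+1}$. Theorem~\ref{thm:main} attains this up to a constant factor.

An exponential gap between $D$ and $G$ was found in Ref.~\cite{Seddon} for tensor powers of single-qubit states. Equations~\eqref{eq:balanced} and~\eqref{eq:DG}, with $G\ge1$, show that the largest ratio $D/G$ on $n$ qubits is $\Theta(2^{n/2})$.

\subsection{Mixed States and Randomized Clifford Channels}

The example of Ref.~\cite{KS} is a continuous family of mixed states, and its forward map is a mixture of Clifford unitaries. Each of these features is compatible with an exponentially large deficiency.

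\begin{proposition}\label{prop:variants}
Let $n=2m\ge4$.
\begin{enumerate}
\item[(i)] For $X=A,B$, fix a decomposition $\rho_X=K\omega_X^+-(K-1)\omega_X^-$ with $\omega_X^\pm\in\cF$. For $0<p<1$, the mixed states $\rho_X(p)=p\rho_X+(1-p)\omega_X^+$ both have RoM $pR_n$, and
\begin{equation}
\CF(\rho_A(p)\to\rho_B(p))=0,\qquad \CF(\rho_B(p)\to\rho_A(p))>p(R_n-1).
\end{equation}
\item[(ii)] Let $S\subseteq S_m$ have size $\ell\ge3$. A random circuit of CNOT and $X$ gates maps $\Omega_S$ to a state $\bar\Omega$ with the same RoM $R=4\ell/9-1$, and
\begin{equation}
\CF(\bar\Omega\to\Omega_S)\ge\frac{2^m-\ell}{2^m-2}\,R .
\end{equation}
\end{enumerate}
\end{proposition}

We prove this in Appendix~\ref{app:variants}. For large $n$, the choice $\ell=\lfloor2^m/n\rfloor$ in (ii) gives $R=\Theta(2^{n/2}/n)$ and deficiency $(1-o(1))R$.

\subsection{A Four-Qubit Instance}

For $n=4$, the state $\rho_A$ is Clifford equivalent to a CCZ state with one ancilla. The state $\rho_B$ has $(a+b)^2=22/15$ and $(a-b)^2=2/9$. Theorem~\ref{thm:main} gives
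\begin{equation}
R(\rho_A)=R(\rho_B)=\frac79,\qquad \CF(\rho_B\to\rho_A)=\frac{14}{45}.
\end{equation}
Here $K(a+b\delta)^2\approx1.55$ lies between $\xi^2\approx1.37$ and $\xi^3\approx1.61$. Thus a CCZ state can be turned into $\rho_B$ with no loss of RoM, and recovering it takes exactly three $T$ states.

\section{Asymptotic Irreversibility under All Stabilizer-Preserving Operations}

\subsection{The Largest Gap between Cost and Yield}

Propositions~\ref{prop:sidon} and~\ref{prop:conv} give W states the role that maximally entangled states have in entanglement theory. We count $\Omega_q$ as $\log q$ units, and define the cost and yield of a state by
\begin{align}
M_c(\rho)&=\inf\Big\{t\ge0:\ \lim_{N\to\infty}\min_{\Lambda\in\SPO}\big\|\Lambda(\Omega_{\lceil2^{Nt}\rceil})-\rho^{\otimes N}\big\|_1=0\Big\},\\
M_d(\rho)&=\sup\Big\{t\ge0:\ \lim_{N\to\infty}\min_{\Lambda\in\SPO}\big\|\Lambda(\rho^{\otimes N})-\Omega_{\lceil2^{Nt}\rceil}\big\|_1=0\Big\}.
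\end{align}
In these units the yield coincides with the regularized relative entropy of magic~\cite{Veitch},
\begin{equation}
E^\infty(\rho)=\lim_{N\to\infty}\frac1N\min_{\omega\in\cF}\Tr\rho^{\otimes N}(\log\rho^{\otimes N}-\log\omega).
\end{equation}

\begin{theorem}\label{thm:gap}
Every $n$-qubit state satisfies $M_d(\rho)=E^\infty(\rho)$ and
\begin{equation}
M_d(\rho)\le M_c(\rho)\le\frac{n+M_d(\rho)}2 .
\label{eq:universal}
\end{equation}
The balanced cat state satisfies
\begin{equation}
M_d(\chi_n)=\log\xi_n<1,\qquad M_c(\chi_n)\ge\log\gamma_n>\frac n2-1 .
\label{eq:catrates}
\end{equation}
Consequently, with the supremum taken over $n$-qubit states,
\begin{equation}
\frac n2-2<\sup_\rho\,[M_c(\rho)-M_d(\rho)]\le\frac n2 .
\label{eq:gap}
\end{equation}
\end{theorem}

Appendix~\ref{app:gap} contains the proof. The identity $M_d=E^\infty$ and the upper bound on $M_c$ use the generalized quantum Stein's lemma. Equation~\eqref{eq:catrates} and the corollary below do not.

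\subsection{Round Trips with \texorpdfstring{$T$}{T} States}

The irreversibility does not depend on using a growing reference state. It also holds between two fixed pure states.

\begin{corollary}\label{cor:T}
For every $n\ge3$,
\begin{align}
2\log\xi_n&\le r(\chi_n\to T)\le\frac{\log\xi_n}{\log\xi}<4.38,\\
\frac{2\log\xi}n&\le r(T\to\chi_n)\le\frac1{2\log\gamma_n}<\frac1{n-2}.
\end{align}
Hence $r(T\to\chi_n)\,r(\chi_n\to T)=\Theta(1/n)$, and this product is below $1$ for every $n\ge5$.
\end{corollary}

We prove this in Appendix~\ref{app:T}. The upper bounds pass to every subclass of SPO. No class of channels that preserves stabilizer mixtures can therefore make qubit magic asymptotically reversible.

\section{Summary and Discussion}

Both ends of Eq.~\eqref{eq:sandwich} are reached, up to an additive constant, by the two directions of a single equal-RoM pair. A Sidon state can be converted into every state allowed by RoM monotonicity. A cat state with the same RoM saves only a bounded number of $T$ states in preparing the Sidon state. The one-copy obstruction of Ref.~\cite{KS} thus becomes linear in the number of qubits.

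The same two families control the many-copy problem. Preparation is limited by RoM, whereas extraction is limited by the generalized robustness. Equation~\eqref{eq:DG} bounds the mismatch between them, and the cat states attain the bound up to a constant factor. This fixes the largest gap between cost and yield at $n/2-O(1)$.

Apart from Proposition~\ref{prop:variants}(ii), our achievability statements use general SPO, and we do not claim that those maps are stabilizer circuits. The impossibility statements apply to stabilizer circuits as well.

\subsection{Outlook}

We have not found the exact cost of $\chi_n$. For $n\ge2$ it lies between $\log\gamma_n$ and $\log D(\chi_n)$, an interval of length below $\log(4/3)$. Our bounds also do not decide whether $T$ and CCZ states are reversibly interconvertible under SPO. Better upper bounds on the RoM of tensor powers would bear on both questions.

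\appendix

\section{Proofs for the Two Families}

\subsection{Sidon States}\label{app:sidon}

We prove Proposition~\ref{prop:sidon}. Write $\Omega=\Omega_S$, $K=4q/9$ and $\Pi=\sum_{x\in S}\ket x\bra x$.

\subsubsection{Dual Bound}

Let $\ket s$ be a stabilizer state with support $U$, and put $h=|S\cap U|$. By (S1),
\begin{equation}
|\langle s|\Omega\rangle|^2\le\frac{h^2}{q|U|}.
\end{equation}
The $\binom h2$ pair sums of $S\cap U$ are distinct nonzero vectors in the direction space of $U$. Hence $|U|\ge1+\binom h2$. The identity
\begin{equation}
9\Big[1+\binom h2\Big]-4h^2=\frac{(h-3)(h-6)}2
\end{equation}
gives $h^2/|U|\le9/4$ unless $h\in\{4,5\}$. Since $|U|$ is a power of two, these two cases force $|U|\ge8$ and $|U|\ge16$, respectively, and the same bound holds. Thus $F(\Omega)\le1/K$. It follows that
\begin{equation}
\LF(2K\Omega-I)\le1,
\label{eq:sidonwitness}
\end{equation}
and this witness gives $R(\Omega)\ge K-1$.

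\subsubsection{Matching Decomposition}

For distinct $x,y,z\in S$, the states
\begin{equation}
\tfrac12\big(\ket x+\ket y+\ket z\pm\ket{x+y+z}\big)
\end{equation}
are stabilizer states by (S2). Let $\omega^+$ be their uniform mixture over all triples and both signs. Averaging over the sign removes the cross terms with $\ket{x+y+z}$. Hence $\omega^+=\frac34B+\frac14\nu$, where $\nu$ is a diagonal state and $B$ is the uniform mixture of the states $(\ket x+\ket y+\ket z)/\sqrt3$.

The state $B$ is supported on the range of $\Pi$, is invariant under permutations of $S$, and has $\Tr B\Omega=3/q$. Therefore
\begin{equation}
B=\frac3q\,\Omega+\Big(1-\frac3q\Big)\tau,\qquad \tau=\frac{\Pi-\Omega}{q-1}.
\end{equation}
Comparing matrix entries shows that $\tau$ is the uniform mixture of the states $(\ket x-\ket y)/\sqrt2$ over pairs in $S$. Both $\tau$ and $\nu$ are thus free, and
\begin{equation}
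\omega^+=\frac1K\Omega+\Big(1-\frac1K\Big)\omega^-
\end{equation}
for some $\omega^-\in\cF$. This proves $R(\Omega)\le K-1$ and $F(\Omega)\ge1/K$.

\subsubsection{Tensor Powers}

Write $q\Omega=\Pi+O$, where $O=\sum_{x\ne y}\ket x\bra y$ with $x,y\in S$. Only ordered pairs with $x+y=u$ contribute to $\Tr OX^uZ^v$, and there are at most two of them. Equation~\eqref{eq:pauli} gives $\LF(O^{\otimes j})\le2^j$.

Measuring $N-j$ blocks of a stabilizer state in the computational basis leaves a stabilizer state on the other $j$ blocks. Hence $\LF(\Pi^{\otimes(N-j)}\otimes O^{\otimes j})\le2^j$, for any ordering of the factors. Expanding $(\Pi+O)^{\otimes N}$ yields
\begin{equation}
q^NF(\Omega^{\otimes N})\le\sum_{j=0}^N\binom Nj2^j=3^N .
\end{equation}

\subsection{The Conversion Formula}\label{app:conv}

We prove Proposition~\ref{prop:conv}. Write $\sigma=K\omega^+-(K-1)\omega^-$ with $\omega^\pm\in\cF$. For $Y$ feasible in Eq.~\eqref{eq:GK}, measure $\{Y/K,\,I-Y/K\}$ and prepare $\sigma$ or $\omega^-$ according to the outcome. On states, this channel acts as
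\begin{equation}
\Lambda_Y(\eta)=\omega^-+\Tr(Y\eta)\,(\omega^+-\omega^-).
\label{eq:channel}
\end{equation}
If $\eta\in\cF$, then $0\le\Tr Y\eta\le1$, so $\Lambda_Y$ is an SPO. The residual is
\begin{equation}
\sigma-\Lambda_Y(\rho)=(K-\Tr Y\rho)(\omega^+-\omega^-).
\end{equation}
Since $\|\omega^+-\omega^-\|_\cF\le2$, an optimal $Y$ gives the inequality in (i). If $F(\psi)\le1/K$, then $Y=K\psi$ is feasible and $\Lambda_Y(\psi)=\sigma$.

For (ii), let $\sigma=\Omega$ be a Sidon state, so that $F(\Omega)=1/K$. For every SPO $\Lambda$, the operator $K\Lambda^\dagger(\Omega)$ is feasible in Eq.~\eqref{eq:GK}. Hence $\Tr\Omega\Lambda(\rho)\le G_K(\rho)/K$. The channel $\Lambda_Y$ with optimal $Y$ prepares $\Omega$ with probability $G_K(\rho)/K$, so this bound is attained.

The witness in Eq.~\eqref{eq:sidonwitness} now gives, for any state $\sigma'$ on the system of $\Omega$,
\begin{equation}
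\CF(\rho\to\sigma')\ge K\Tr\Omega\sigma'-G_K(\rho).
\label{eq:Clower}
\end{equation}
Taking $\sigma'=\Omega$ and using (i) proves Eq.~\eqref{eq:exactC}.

Finally, suppose that $\Lambda(\psi)=\Omega$. The operator $E=\Lambda^\dagger(\Omega)$ satisfies $0\le E\le I$ and $\Tr E\psi=1$. Thus $E\ket\psi=\ket\psi$, and so $E\ge\psi$. It follows that $F(\psi)\le\LF(E)\le1/K$.

\subsection{Cat States}\label{app:cat}

We prove the four parts of Proposition~\ref{prop:cat} in order.

\subsubsection{Stabilizer Fidelity}

Let $\ket s$ be a stabilizer state of the joint system, and put
\begin{equation}
\ket u=(\bra{0^n}\otimes I)\ket s,\qquad \ket v=(\bra{+^n}\otimes I)\ket s .
\end{equation}
Let $\mathcal Z$ be the space of $z\in\mathbb F_2^n$ for which $Z^z\otimes I$ stabilizes $\ket s$ up to sign. Define $\mathcal X$ in the same way with $X^x\otimes I$. A Pauli operator that does not stabilize $\ket s$ up to sign has expectation zero. Expanding $\ket{0^n}\bra{0^n}$ and $\ket{+^n}\bra{+^n}$ in Pauli operators therefore gives
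\begin{equation}
\|u\|^2\le2^{-n}|\mathcal Z|,\qquad \|v\|^2\le2^{-n}|\mathcal X| .
\end{equation}
Stabilizers commute, so $\mathcal X\subseteq\mathcal Z^\perp$ and $|\mathcal X||\mathcal Z|\le2^n$. Hence $\|u\|\|v\|\le\delta$. Since $(1-\|u\|)(1-\|v\|)\ge0$, we obtain $\|u\|+\|v\|\le1+\delta$, and then
\begin{equation}
a\|u\|+b\|v\|=(a-b)\|u\|+b(\|u\|+\|v\|)\le a+b\delta .
\end{equation}
By (S3), $\ket u$ and $\ket v$ are multiples of stabilizer states. Thus
\begin{equation}
|\langle\chi_{a,b}\otimes\phi|s\rangle|\le(a\|u\|+b\|v\|)\sqrt{F(\phi)}\le(a+b\delta)\sqrt{F(\phi)} .
\end{equation}
Equality holds for the product of $\ket{0^n}$ with an optimal stabilizer state for $\phi$.

\subsubsection{Generalized Robustness}

The Cauchy--Schwarz inequality gives
\begin{equation}
\chi_{a,b}\le(a+b)\big(a\ket{0^n}\bra{0^n}+b\ket{+^n}\bra{+^n}\big),
\end{equation}
so $G(\chi_{a,b})\le(a+b)^2$. By part (i), $F(\chi_n)=1/\xi_n$. Hence $Y=\xi_n\chi_n$ is feasible in Eq.~\eqref{eq:GK} whenever $K\ge\xi_n$. Since $\langle\chi_n|\chi_{a,b}\rangle=(a+b)/\sqrt{\xi_n}$, we get $G_K(\chi_{a,b})\ge(a+b)^2$. The claim follows from $G_K\le G$.

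\subsubsection{Robustness of Magic}

Define
\begin{equation}
V=\ket{0^n}\bra{+^n}+\ket{+^n}\bra{0^n},\qquad \kappa=\frac{2(1-\delta^2)}{3\delta}.
\end{equation}
For the upper bound, let $\omega^\pm$ be the uniform mixture of the stabilizer states
\begin{equation}
\frac12\Big(\ket{0^n}\pm\sum_{y\in U\setminus\{0\}}\ket y\Big)
\end{equation}
over all two-dimensional linear subspaces $U\subseteq\mathbb F_2^n$. A fixed nonzero $y$ lies in $U$ with probability $3/(2^n-1)$, and $\sum_{y\ne0}\ket y=\delta^{-1}\ket{+^n}-\ket{0^n}$. Therefore
\begin{equation}
\omega^+-\omega^-=\frac3{2(2^n-1)}\big(\delta^{-1}V-2\ket{0^n}\bra{0^n}\big).
\end{equation}
Solving for $V$ gives
\begin{equation}
\chi_{a,b}=(a^2+2ab\delta)\ket{0^n}\bra{0^n}+b^2\ket{+^n}\bra{+^n}+\kappa ab\,(\omega^+-\omega^-).
\end{equation}
The negative weight is $\kappa ab$, so $R(\chi_{a,b})\le\kappa ab$.

For the lower bound, we first show that every pure stabilizer state satisfies
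\begin{equation}
-\delta\le\bra sV\ket s\le2\delta .
\label{eq:Vrange}
\end{equation}
If $\langle0^n|s\rangle=0$, the expectation vanishes. Otherwise the support $U$ of $\ket s$ is a linear subspace, and we may take the amplitudes to be $|U|^{-1/2}\zeta(y)$ with $\zeta(y)\in\{\pm1,\pm i\}$ and $\zeta(0)=1$. Then
\begin{equation}
\bra sV\ket s=2\delta\operatorname{Re}g,\qquad g=\frac1{|U|}\sum_{y\in U}\zeta(y).
\end{equation}
The number $g$ is the overlap of $\ket s$ with the uniform superposition over $U$, which is a stabilizer state. By (S3) there are three cases.
\begin{itemize}
\item If $|g|=1$, all $\zeta(y)$ are equal, so $g=1$.
\item If $|g|^2=1/2$, then $|U|g$ is a Gaussian integer whose norm is an odd power of two. It is a unit times an odd power of $1+i$, so $\operatorname{Re}g=\pm1/2$.
\item Otherwise $|g|\le1/2$.
\end{itemize}
In each case $-1/2\le\operatorname{Re}g\le1$, which proves Eq.~\eqref{eq:Vrange}.

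It follows that $W=\frac2{3\delta}V-\frac13I$ has $\LF(W)\le1$. Using the normalization of $\chi_{a,b}$,
\begin{equation}
\Tr V\chi_{a,b}=2(a+b\delta)(b+a\delta)=2\delta+2ab(1-\delta^2).
\end{equation}
Hence $\Tr W\chi_{a,b}=1+2\kappa ab$, and $R(\chi_{a,b})\ge\kappa ab$.

\subsubsection{Stability on Many Copies}

The operator $V$ has rank two, with eigenvectors $\ket{0^n}\pm\ket{+^n}$ and eigenvalues $\delta\pm1$. Thus $Q=V/(1+\delta)$ has operator norm $1$ and $\Tr Q\chi_n=1$. By H\"older's inequality,
\begin{equation}
\Tr Q^{\otimes N}\eta\ge1-\|\eta-\chi_n^{\otimes N}\|_1\ge1-\epsilon .
\end{equation}
Every Pauli operator satisfies $|\bra{+^n}P\ket{0^n}|=\delta$, so $|\Tr QP|\le2\delta/(1+\delta)=1/\gamma_n$. By Eq.~\eqref{eq:pauli}, $\LF(\gamma_n^NQ^{\otimes N})\le1$. This witness gives $D(\eta)\ge(1-\epsilon)\gamma_n^N$.

\section{Proofs for the Equal-RoM Separation}

\subsection{The Pure-State Pair}\label{app:main}

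We prove Theorem~\ref{thm:main}. Here $\delta=2^{-m}$. Since $q\le2^m$, the state $\rho_A$ exists. Since $0<3R_n<2^m-1$, Eq.~\eqref{eq:ab} defines numbers $a>b>0$. They satisfy
\begin{align}
a^2+b^2+2ab\delta&=\tfrac{1+\delta}2(a+b)^2+\tfrac{1-\delta}2(a-b)^2=1,\\
4ab&=(a+b)^2-(a-b)^2=\frac{6\delta R_n}{1-\delta^2}.
\end{align}
Propositions~\ref{prop:sidon} and~\ref{prop:cat}(iii) give $R(\rho_A)=R(\rho_B)=R_n$. As $F(\rho_A)=1/K$, Proposition~\ref{prop:conv}(i) provides the forward conversion.

For (i), note that $K\ge\xi_n$. Indeed, $16/9>8/5$ for $m=2$, and $K>2$ for $m\ge3$. Equation~\eqref{eq:exactC} and Proposition~\ref{prop:cat}(ii) then give
\begin{equation}
\CF(\rho_B\to\rho_A)=K-(a+b)^2=R_n-\frac{3R_n}{2^m+1}.
\end{equation}
The last fraction is below $1$. In particular, $G(\rho_B)=(a+b)^2<2$.

For (ii), Proposition~\ref{prop:conv}(ii) shows that $k$ copies of $T$ suffice exactly when $F(\rho_B\otimes T^{\otimes k})\le1/K$. By Proposition~\ref{prop:cat}(i), this condition reads
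\begin{equation}
\xi^k\ge K(a+b\delta)^2 .
\end{equation}
The right-hand side exceeds $1$, because (i) excludes $k=0$. This proves the exact formula. Normalization and $a\ge b$ imply $b^2\le1/2$, so $(a+b\delta)^2=1-b^2(1-\delta^2)$ lies in $[1/2,1]$. Together with $\log K=n/2+O(1)$, this gives the asymptotic form.

Part (iii) is Eq.~\eqref{eq:overlap} with $G(\rho_B\otimes T^{\otimes k})\le2\xi^k$. For (iv), the same inequality and Proposition~\ref{prop:sidon} give
\begin{equation}
\Tr\rho_A^{\otimes M}\Lambda(\rho_B^{\otimes N})\le2^N(3/q)^M .
\end{equation}
Vanishing error therefore forces a rate of at most $1/\log(q/3)$. For $m\ge3$ this is below $1/(m-2)=2/(n-4)$.

\subsection{Optimality}\label{app:opt}

We prove Theorem~\ref{thm:opt}. Put $d=2^n$, and choose $W$ with $\LF(W)\le1$ and $\Tr W\rho=D(\rho)$.

For $y\ne0$, the expectation of $W$ in the stabilizer state $(\ket{0^n}+i^j\ket y)/\sqrt2$ is
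\begin{equation}
\tfrac12(W_{00}+W_{yy})+\operatorname{Re}(i^jW_{0y}).
\end{equation}
Subtracting the values for $j$ and $j+2$ shows that the real and imaginary parts of $W_{0y}$ lie in $[-1,1]$. Also $|W_{00}|\le1$. Hence $\bra{0^n}W^2\ket{0^n}=\sum_y|W_{0y}|^2\le2d$. The condition $\LF(W)\le1$ is invariant under Clifford conjugation, so the same bound holds in every stabilizer state:
\begin{equation}
\LF(W^2)\le2d .
\label{eq:square}
\end{equation}
If $\rho\le G(\rho)\omega$ with $\omega\in\cF$, then
\begin{equation}
D(\rho)^2=(\Tr W\rho)^2\le\Tr W^2\rho\le G(\rho)\Tr W^2\omega\le2d\,G(\rho).
\end{equation}
This is Eq.~\eqref{eq:DG}.

Now put $K=1+R$ and
\begin{equation}
Y=\frac K{2d}\Big(W-\frac K4I\Big)_+ ,
\end{equation}
where the subscript denotes the positive part. Summing Eq.~\eqref{eq:square} over the computational basis gives $\|W\|_\infty^2\le\Tr W^2\le2d^2$, so $0\le Y\le KI$. The scalar inequality $K(x-K/4)\le x^2$ gives $Y\le W^2/(2d)$, so $\LF(Y)\le1$. Therefore
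\begin{equation}
G_K(\rho)\ge\Tr Y\rho\ge\frac K{2d}\Big(1+2R-\frac K4\Big)\ge\frac{R^2}{2d}.
\end{equation}
Equation~\eqref{eq:Copt} follows from Proposition~\ref{prop:conv}(i).

\subsection{The Two Variants}\label{app:variants}

\subsubsection{Mixed States}

We prove Proposition~\ref{prop:variants}(i). We have
\begin{equation}
\rho_X(p)=(1+pR_n)\omega_X^+-pR_n\omega_X^-,\qquad
\rho_X-\rho_X(p)=(1-p)R_n(\omega_X^+-\omega_X^-).
\end{equation}
The first identity gives $R(\rho_X(p))\le pR_n$. The second, with the triangle inequality for $\|\cdot\|_\cF$, gives $R_n\le R(\rho_X(p))+(1-p)R_n$. Thus $R(\rho_X(p))=pR_n$.

Pairing the decomposition of $\rho_A$ with $\rho_A$ shows that $K\Tr\rho_A\omega_A^+\ge1$. Equality holds because $F(\rho_A)=1/K$. The channel in Eq.~\eqref{eq:channel}, with $Y=K\rho_A$ and $\omega^\pm=\omega_B^\pm$, therefore maps $\rho_A$ to $\rho_B$ and $\omega_A^+$ to $\omega_B^+$. By linearity it maps $\rho_A(p)$ to $\rho_B(p)$.

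In the reverse direction, Eq.~\eqref{eq:Clower} and convexity of $G_K$ give
\begin{equation}
\CF(\rho_B(p)\to\rho_A(p))\ge[pK+1-p]-[pG_K(\rho_B)+1-p]=p\,\CF(\rho_B\to\rho_A).
\end{equation}
Theorem~\ref{thm:main}(i) completes the proof.

\subsubsection{Randomized Clifford Channel}

We prove Proposition~\ref{prop:variants}(ii). For $\alpha,\beta\in\mathbb F_{2^m}$ with $\alpha\ne0$, the map
\begin{equation}
(u,v)\longmapsto(\alpha u+\beta,\ \alpha^3v+\alpha^2\beta u^2+\alpha\beta^2u+\beta^3)
\end{equation}
is invertible and affine over $\mathbb F_2$. It is therefore implemented by CNOT and $X$ gates. On $S_m$ it acts as $x\mapsto\alpha x+\beta$, and this action is $2$-transitive.

Let $\bar\Omega$ be the average of $\Omega_S$ over these maps. Its entries on $S_m$ are $2^{-m}$ on the diagonal and $(\ell-1)/[2^m(2^m-1)]$ off the diagonal. Hence $\Tr\Omega_{S_m}\bar\Omega=\ell/2^m$, and the witness~\eqref{eq:sidonwitness} for $S_m$ gives $R(\bar\Omega)\ge4\ell/9-1$. Monotonicity gives equality.

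Let $\pi\in\cF$ be the uniform mixture of the states $(\ket x+\ket y)/\sqrt2$ over pairs in $S_m$. Comparing entries gives
\begin{equation}
\bar\Omega=\lambda\Omega_{S_m}+(1-\lambda)\pi,\qquad \lambda=\frac{\ell-2}{2^m-2}.
\end{equation}
With $K'=4\ell/9$, convexity gives $G_{K'}(\bar\Omega)\le\lambda K'+1-\lambda$. Equation~\eqref{eq:exactC} then yields $\CF(\bar\Omega\to\Omega_S)\ge(1-\lambda)(K'-1)$, as claimed.

\section{Proofs for Asymptotic Irreversibility}

\subsection{Cost and Yield}\label{app:gap}

We prove Theorem~\ref{thm:gap}. For every $q\ge1$,
\begin{equation}
G(\Omega_q)\le D(\Omega_q)\le q,\qquad F(\Omega_q)\le3/q .
\label{eq:Wbounds}
\end{equation}
For $q\le2$ this holds because $\Omega_q$ is a stabilizer state. For $q\ge3$ it follows from Proposition~\ref{prop:sidon} and $G\le1+R$.

\subsubsection{The Cat State}

Let $q=\lceil2^{Nt}\rceil$. If $0<t<\log\xi_n$, then $F(\chi_n^{\otimes N})=\xi_n^{-N}\le9/(4q)$ for large $N$. Proposition~\ref{prop:conv}(i) then converts $\chi_n^{\otimes N}$ into $\Omega_q$ exactly. If $t>\log\xi_n$, Eq.~\eqref{eq:overlap} bounds the overlap of any output with $\Omega_q$ by $3\xi_n^N/q$, which tends to zero. Hence $M_d(\chi_n)=\log\xi_n$.

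If an SPO maps $\Omega_q$ to within trace norm $\epsilon_N\to0$ of $\chi_n^{\otimes N}$, then monotonicity of $D$ and Proposition~\ref{prop:cat}(iv) give $q\ge(1-\epsilon_N)\gamma_n^N$. Hence $M_c(\chi_n)\ge\log\gamma_n$. This proves Eq.~\eqref{eq:catrates}.

\subsubsection{General States}

The sets $\cF$ on $N$ blocks of $n$ qubits are convex and closed, and contain the maximally mixed state. The family is closed under tensor products, partial traces and permutations of blocks. These are the Brand\~ao--Plenio axioms, under which the following two results hold.

\begin{enumerate}
\item[(A)] \emph{Generalized quantum Stein's lemma}~\cite{HY,Lami}. Let
\[
\beta_N(\epsilon)=\min\{\LF(E):\ 0\le E\le I,\ \Tr E\rho^{\otimes N}\ge1-\epsilon\}.
\]
For every $0<\epsilon<1$, one has $-\frac1N\log\beta_N(\epsilon)\to E^\infty(\rho)$.
\item[(B)] \emph{Regularization of the smoothed generalized robustness}~\cite{BP,Datta}. For every $\lambda>E^\infty(\rho)$ there are states $\eta_N$ with $\|\eta_N-\rho^{\otimes N}\|_1\to0$ and $G(\eta_N)\le2^{N\lambda}$ for all large $N$.
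\end{enumerate}

By Eq.~\eqref{eq:exactC}, for $q\ge3$ an SPO can bring $\rho^{\otimes N}$ to overlap at least $1-\epsilon$ with $\Omega_q$ exactly when $\beta_N(\epsilon)\le9/(4q)$. Take $q=\lceil2^{Nt}\rceil$ and fix $\epsilon$. By (A), the condition eventually holds if $0<t<E^\infty(\rho)$, and eventually fails if $t>E^\infty(\rho)$. Since $\Omega_q$ is pure, overlap tending to $1$ is equivalent to vanishing trace-norm error. Thus $M_d(\rho)=E^\infty(\rho)$.

Next, compose a preparation at rate $t$ with an extraction at rate $t'$. The result maps $\Omega_{\lceil2^{Nt}\rceil}$ to a state whose overlap with $\Omega_{\lceil2^{Nt'}\rceil}$ tends to $1$. By Eqs.~\eqref{eq:overlap} and~\eqref{eq:Wbounds}, that overlap is at most $3\lceil2^{Nt}\rceil/\lceil2^{Nt'}\rceil$. Hence $t'\le t$, and $M_d(\rho)\le M_c(\rho)$.

Finally, fix $\lambda>M_d(\rho)$ and take the states $\eta_N$ from (B). Equation~\eqref{eq:DG}, applied on $nN$ qubits, gives
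\begin{equation}
1+R(\eta_N)\le D(\eta_N)\le\sqrt2\cdot2^{N(n+\lambda)/2}.
\end{equation}
For any $t>(n+\lambda)/2$ and large $N$, the right-hand side is below $\frac49\lceil2^{Nt}\rceil$. Propositions~\ref{prop:sidon} and~\ref{prop:conv}(i) then convert $\Omega_{\lceil2^{Nt}\rceil}$ into $\eta_N$ exactly. Letting $\lambda$ decrease to $M_d(\rho)$ proves Eq.~\eqref{eq:universal}.

In particular, $M_c-M_d\le(n-M_d)/2\le n/2$. Combined with Eq.~\eqref{eq:catrates}, this proves Eq.~\eqref{eq:gap}.

\subsection{Rates between Cat States and \texorpdfstring{$T$}{T} States}\label{app:T}

We prove Corollary~\ref{cor:T}. Equations~\eqref{eq:overlap} and~\eqref{eq:balanced} give
\begin{equation}
\Tr T^{\otimes M}\Lambda(\chi_n^{\otimes N})\le\xi_n^N\xi^{-M}.
\end{equation}
Hence $r(\chi_n\to T)\le\log\xi_n/\log\xi<1/\log\xi<4.38$.

If $\|\Lambda(T^{\otimes N})-\chi_n^{\otimes M}\|_1\le\epsilon$, then Proposition~\ref{prop:cat}(iv) gives
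\begin{equation}
(1-\epsilon)\gamma_n^M\le D(T^{\otimes N})\le2^{N/2}.
\end{equation}
Hence $r(T\to\chi_n)\le1/(2\log\gamma_n)<1/(n-2)$.

For the lower bounds, Proposition~\ref{prop:conv}(i) converts $\psi^{\otimes N}$ into $\sigma^{\otimes M}$ exactly whenever $F(\psi^{\otimes N})D(\sigma)^M\le1$. Substituting Eq.~\eqref{eq:balanced}, $D(T)=\sqrt2$ and $D(\chi_n)\le2^{n/2}$ gives both stated rates.

The round-trip product is at most $\log\xi_n/(2\log\gamma_n\log\xi)$. For $n\ge7$ this is below $4.38/(n-2)<1$. For the two remaining cases, use $\log\xi>0.228$ together with
\begin{equation}
\log\xi_5<0.766,\quad \log\gamma_5>1.734,\quad \log\xi_6<0.831,\quad \log\gamma_6>2.169 .
\end{equation}
The product is then below $0.97$ for $n=5$ and below $0.85$ for $n=6$.

\begin{thebibliography}{99}

\bibitem{BK} S. Bravyi and A. Kitaev, Universal quantum computation with ideal Clifford gates and noisy ancillas, Phys. Rev. A \textbf{71}, 022316 (2005).

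\bibitem{Veitch} V. Veitch, S. A. H. Mousavian, D. Gottesman, and J. Emerson, The resource theory of stabilizer quantum computation, New J. Phys. \textbf{16}, 013009 (2014).

\bibitem{HC} M. Howard and E. Campbell, Application of a resource theory for magic states to fault-tolerant quantum computing, Phys. Rev. Lett. \textbf{118}, 090501 (2017).

\bibitem{Ahmadi} M. Ahmadi, H. B. Dang, G. Gour, and B. C. Sanders, Quantification and manipulation of magic states, Phys. Rev. A \textbf{97}, 062332 (2018).

\bibitem{KS} S. Kanno and Y. Shimada, Beyond robustness of magic: Quantifying quantum state convertibility, arXiv:2610.38401 (2026).

\bibitem{Beverland} M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Lower bounds on the non-Clifford resources for quantum computations, Quantum Sci. Technol. \textbf{5}, 035009 (2020).

\bibitem{KEK} J. Kitzinger, J. Eisert, and R. Kunjwal, Bound magic in multi-qubit systems, arXiv:2611.34872 (2026).

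\bibitem{LiXie} J. Li, W. Xie, J. Wu, H. Chen, and X.-Y. Li, Magic manipulation of random states: From irreversibility to reversibility, arXiv:2611.41074 (2026).

\bibitem{LiuHaug} Z. Liu, T. Haug, Z. Cai, L. Aolita, and I. Roth, Extensive robust magic cost of controlled-Clifford gates, arXiv:2612.16497 (2026).

\bibitem{LR} L. Lami and B. Regula, No second law of entanglement manipulation after all, Nat. Phys. \textbf{19}, 184 (2023).

\bibitem{RL} B. Regula and L. Lami, Functional analytic insights into irreversibility of quantum resources, arXiv:2211.15678.

\bibitem{Bravyi} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and M. Howard, Simulation of quantum circuits by low-rank stabilizer decompositions, Quantum \textbf{3}, 181 (2019).

\bibitem{Seddon} J. R. Seddon, B. Regula, H. Pashayan, Y. Ouyang, and E. T. Campbell, Quantifying quantum speedups: Improved classical simulation from tighter magic monotones, PRX Quantum \textbf{2}, 010345 (2021).

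\bibitem{RBTL} B. Regula, K. Bu, R. Takagi, and Z.-W. Liu, Benchmarking one-shot distillation in general quantum resource theories, Phys. Rev. A \textbf{101}, 062315 (2020).

\bibitem{DM} J. Dehaene and B. De Moor, Clifford group, stabilizer states, and linear and quadratic operations over GF(2), Phys. Rev. A \textbf{68}, 042318 (2003).

\bibitem{AG} S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits, Phys. Rev. A \textbf{70}, 052328 (2004).

\bibitem{HK} L.-Y. Hsu and E.-J. Kuo, Affine-profile stabilizer thresholds for magic in codeword-stabilized quantum codes, arXiv:2608.25414 (2026).

\bibitem{LBT} Z.-W. Liu, K. Bu, and R. Takagi, One-shot operational quantum resource theory, Phys. Rev. Lett. \textbf{123}, 020401 (2019).

\bibitem{TRW} R. Takagi, B. Regula, and M. M. Wilde, One-shot yield-cost relations in general quantum resource theories, PRX Quantum \textbf{3}, 010348 (2022).

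\bibitem{ZLi} Z. Li, Explicit states with two-sided long-range magic, arXiv preprint (2026).

\bibitem{HY} M. Hayashi and H. Yamasaki, Generalized quantum Stein's lemma and second law of quantum resource theories, arXiv:2408.02722.

\bibitem{Lami} L. Lami, A solution of the generalised quantum Stein's lemma, arXiv:2408.06410.

\bibitem{BP} F. G. S. L. Brand\~ao and M. B. Plenio, A generalization of quantum Stein's lemma, Commun. Math. Phys. \textbf{295}, 791 (2010).

\bibitem{Datta} N. Datta, Max-relative entropy of entanglement, alias log robustness, Int. J. Quantum Inf. \textbf{7}, 475 (2009).

\end{thebibliography}

\end{document}
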